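\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}

\newcommand{\wsat}{\mathrm{wsat}}

\title{Weak saturation stability via common neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalinichenko and Zhukovskii proved that a weakly $H$-saturated subgraph of $K_n$ built around a bounded set of vertices can be transferred to the dense random graph $G(n,p)$ at no cost in the number of edges. We give a short self-contained proof of this theorem. It uses just one fact about $G(n,p)$: every set of boundedly many vertices has a common neighbour. A variant of the argument widens the range of $p$ in which the underlying upper bound is known.
\end{abstract}

\section{Introduction}

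Consider a {\it host} graph $G$, a {\it pattern} graph $H$ and a spanning subgraph $F$ of $G$. Initially only the edges of $F$ are {\it present}. A missing edge of $G$ may be {\it restored}, and so become present, if it completes a copy of $H$ whose other edges are present. If all missing edges can be restored one after another, then $F$ is {\it weakly $(G,H)$-saturated}. The least number of edges in such an $F$ is the {\it weak saturation number} $\wsat(G,H)$, whose study goes back to Bollob\'as~\cite{Bol}. As in~\cite{KZ}, $F$ is allowed to contain copies of $H$, so adding edges of $G$ to a weakly saturated graph leaves it weakly saturated.

Throughout, $H$ is fixed and has no isolated vertices. We write $\delta(H)$ for its minimum degree and put
$$
r=|V(H)|,\qquad d=\delta(H)-1,\qquad\text{so that}\quad 0\le d\le r-2.
$$
The binomial random graph is denoted by $G(n,p)$, and {\it whp} means with probability tending to $1$ as $n\to\infty$.\\

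Lov\'asz~\cite{Lov} showed that $\wsat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$ for $n\ge s\ge2$. Kor\'andi and Sudakov~\cite{KS} discovered that this value is {\it stable}: for constant $p$, whp it is also the value of $\wsat(G(n,p),K_s)$. Kalinichenko and Zhukovskii extended stability to other patterns by means of the following transference theorem. Our purpose is to give it a simpler proof.

\begin{theorem}[\cite{KZ}]\label{transfer}
Fix $p\in(0,1)$ and $C\ge d$. Suppose that for each $n$ we are given a weakly $(K_n,H)$-saturated graph $F^0_n$ and a set $S^0_n$ of at most $C$ of its vertices, such that each of the remaining vertices has $d$ or more neighbours in $S^0_n$. Then whp $G(n,p)$ has a weakly $(G(n,p),H)$-saturated subgraph with exactly $\min\{|E(G(n,p))|,|E(F^0_n)|\}$ edges.
\end{theorem}

Our proof uses the sets $S^0_n$ only to see that $|E(F^0_n)|\ge dn-O(1)$. It therefore gives the stability criterion of~\cite{KZ} in the more general form found by Kalinichenko, Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{KMMT}.

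\begin{corol}[\cite{KZ,KMMT}]\label{stability}
If $\wsat(K_n,H)\ge dn-O(1)$ and $p\in(0,1)$ is constant, then whp $\wsat(G(n,p),H)=\wsat(K_n,H)$.
\end{corol}

\begin{proof}
Taking each $F^0_n$ with $\wsat(K_n,H)$ edges in Section~\ref{reduction}, we get $\wsat(G(n,p),H)\le\wsat(K_n,H)$ whp. By Claim~\ref{greedy} and Section~\ref{random}, whp the common neighbourhood of any two vertices of $G(n,p)$ contains an $(r-2)$-clique. Then every non-edge completes a copy of $H$. Hence every weakly $(G(n,p),H)$-saturated graph is weakly $(K_n,H)$-saturated, which gives the reverse inequality.
\end{proof}

The corollary applies, for instance, to cliques~\cite{Lov} and to complete bipartite graphs~\cite{KMM}.\\

We know of two earlier routes to Theorem~\ref{transfer}. The original one~\cite{KZ} starts from a clique of logarithmic size, verifies nine conditions on a system of auxiliary sets with the help of Janson's and Chernoff's inequalities, and restores the edges in ten rounds. The simpler one is that of~\cite{KMMT}, where it is shown that, for each fixed $k\ge r$, whp
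\begin{equation}\label{main}
\wsat(G(n,p),H)\le\wsat(K_k,H)+d(n-k).
\end{equation}
Theorem~\ref{transfer} is a quick consequence of this bound. The proof of~\eqref{main} in~\cite{KMMT} follows Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii~\cite{BMTZ}: the edges at a vertex are restored along the $(r-2)$-th power of a Hamilton path in a common neighbourhood. It thus rests on the theorems of Riordan~\cite{Rio} and of Kahn, Narayanan and Park~\cite{KNP} on powers of Hamilton cycles, amplified so as to hold in all these neighbourhoods at once.

We prove~\eqref{main} with no spanning structure, no concentration inequality and no outside result. The probabilistic part is one union bound, and each missing edge outside a fixed $k$-clique is restored by at most two applications of one elementary rule.

The ingredients have precedents. Starting from a clique and its common neighbours and then adding one vertex at a time is the scheme of Kor\'andi and Sudakov~\cite{KS} for $H=K_s$; their induction step needs a second pseudorandomness property and a counting argument. The shape of our initial graph is that of~\cite{KMMT}. Restoring an edge through an auxiliary clique joined to all the relevant vertices appears in the proof of asymptotic stability in~\cite{KMMT}. It also appears, in the form closest to ours, in the work of Diskin, Hoshen, Kor\'andi, Sudakov and Zhukovskii~\cite{DHKSZ} on complete patterns in random hypergraphs. Our contribution is to place the auxiliary clique inside the induction. Only one end of an edge then needs attention, and common neighbours alone suffice, whatever the pattern is.\\

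The method also works for $p=o(1)$. In~\cite{KMMT}, the bound~\eqref{main} is obtained for $p\ge n^{-1/(2k+3)}\ln n$. A small change in our argument gives a wider range.

\begin{theorem}\label{sparse}
Fix $k\ge r$. If $p\ge(2r\ln n/n)^{1/(2r-1)}$ and $pn^{2/(k-1)}\to\infty$, then \eqref{main} holds whp.
\end{theorem}

For $H=K_r$, a still wider range is known~\cite{BMTZ}. We do not treat the threshold for stars, which is a separate result of~\cite{KZ}, or the conjecture made there that every pattern is stable.

Section~\ref{sec:transfer} contains the whole proof of Theorem~\ref{transfer}. Section~\ref{sec:sparse}, which is not needed for it, proves Theorem~\ref{sparse}.

\section{Proof of Theorem~\ref{transfer}}\label{sec:transfer}

For $X\subset V(G)$, let $N(X)$ be the set of vertices adjacent in $G$ to all vertices of $X$. In particular, $N(X)$ is disjoint from $X$, and $N(\varnothing)=V(G)$. We say that $G$ has {\it property $\mathcal P_\ell$} if $N(X)\ne\varnothing$ whenever $|X|\le\ell$. The words `clique' and `neighbour' refer to the host graph unless stated otherwise. The theorem follows from a deterministic statement.

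\begin{lemma}\label{det}
Let $k\ge r$, and let $G$ be an $n$-vertex graph with property $\mathcal P_{k+2r}$. Then
$$
\wsat(G,H)\le\wsat(K_k,H)+d(n-k).
$$
\end{lemma}

We deduce the theorem in Section~\ref{reduction}, prove the lemma in Sections~\ref{observations} and~\ref{nonrandom}, and check in Section~\ref{random} that, for fixed $\ell$, whp $G(n,p)$ has property $\mathcal P_\ell$.

\subsection{Reduction to the lemma}\label{reduction}

Counting the edges of $F^0_m$ that leave $S^0_m$ gives $|E(F^0_m)|\ge d(m-C)$. So the integers $|E(F^0_m)|-dm$, $m\ge r$, are bounded from below. Let their minimum be attained at $m=k$; this $k$ is a constant. By Lemma~\ref{det} and Section~\ref{random}, whp
$$
\wsat(G(n,p),H)\le|E(F^0_k)|-dk+dn\le|E(F^0_n)|.
$$
Take a minimum weakly $(G(n,p),H)$-saturated graph, and add edges of $G(n,p)$ to it until it has $|E(F^0_n)|$ edges or none are left to add. This is the required subgraph.

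\subsection{Two observations}\label{observations}

\begin{claim}\label{greedy}
If $G$ has property $\mathcal P_\ell$ and $|X|+j\le\ell$, then $N(X)$ contains a $j$-clique.
\end{claim}

\begin{proof}
Pick $j$ vertices in turn, each a common neighbour of $X$ and of the vertices picked before it.
\end{proof}

The second observation is the standard rule behind upper bounds on $\wsat(K_n,H)$ (see, e.g.,~\cite{FGJ}).

\begin{claim}\label{rule}
Let $A$ be a clique on at least $r-1$ vertices, all of whose edges are present. If a vertex $v\notin A$ sends at least $d$ present edges to $A$, then every missing edge of $G$ between $v$ and $A$ can be restored.
\end{claim}

\begin{proof}
Let $va$, with $a\in A$, be a missing edge, and let $B\subset A$ consist of $d$ vertices joined to $v$ by present edges. Map a vertex of $H$ of degree $d+1$ to $v$, its neighbours in $H$ onto $B\cup\{a\}$, and the other $r-d-2$ vertices of $H$ to distinct unused vertices of $A$. In this copy of $H$, the only missing edge is $va$.
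\end{proof}

\subsection{The non-random graph}\label{nonrandom}

Here we prove Lemma~\ref{det}. By Claim~\ref{greedy}, $G$ has a $k$-clique $K$. Order the vertices of $G$ so that $K$ comes first, then $N(K)$, then all the others. For each $v\notin K$, choose a set $D_v$ of $d$ earlier neighbours of $v$:
\begin{itemize}
\item if $v\in N(K)$, let $D_v$ be any $d$ vertices of $K$;
\item if $v\notin N(K)$, let $D_v$ be a $d$-clique in $N(K\cup\{v\})$, which exists by Claim~\ref{greedy}.
\end{itemize}
Let $F$ consist of a minimum weakly $(K_k,H)$-saturated graph on $K$ and of the edges from $v$ to $D_v$ for all $v\notin K$. It has $\wsat(K_k,H)+d(n-k)$ edges. We show that it is weakly $(G,H)$-saturated.

First restore the edges inside $K$, and then go through the other vertices in order. Suppose that we have reached $v$, and that all edges of $G$ between earlier vertices are present. It suffices to restore the edge $uv$ for an arbitrary earlier neighbour $u$ of $v$.

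\begin{itemize}
\item[1)] Let $v\in N(K)$. Then $u\in K\cup N(K)$, so $K\cup\{u\}$ is a clique of earlier vertices, and it contains $D_v$. Claim~\ref{rule} with $A=K\cup\{u\}$ restores $uv$.

\item[2)] Let $v\notin N(K)$. The set $X=K\cup D_v\cup\{u,v\}$ has at most $k+d+2\le k+r$ vertices, so $N(X)$ contains an $r$-clique $Q$ by Claim~\ref{greedy}. Since $Q\subset N(K)$, both $D_v\cup Q$ and $Q\cup\{u\}$ are cliques of earlier vertices. Claim~\ref{rule} with $A=D_v\cup Q$ restores all $r$ edges from $v$ to $Q$. As $r\ge d$, Claim~\ref{rule} with $A=Q\cup\{u\}$ now restores $uv$.
\end{itemize}
This proves the lemma.\hfill$\Box$

\subsection{The random graph}\label{random}

For $n>\ell$, it is enough to check $\mathcal P_\ell$ on sets of exactly $\ell$ vertices. The other $n-\ell$ vertices are common neighbours of such a set independently, each with probability $p^\ell$. Hence
\begin{equation}\label{union}
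{\sf P}\bigl(G(n,p)\text{ does not have }\mathcal P_\ell\bigr)\le\binom n\ell(1-p^\ell)^{n-\ell}\le n^\ell e^{-p^\ell(n-\ell)}.
\end{equation}
For constant $p$ and $\ell$, this tends to $0$. The proof of Theorem~\ref{transfer} is complete.\hfill$\Box$

\section{Proof of Theorem~\ref{sparse}}\label{sec:sparse}

Under the first assumption on $p$, the right-hand side of~\eqref{union} with $\ell=2r-1$ is at most $n^{-1+o(1)}$. Under the second, whp $G(n,p)$ contains a $k$-clique, because $n^{-2/(k-1)}$ is the threshold for its appearance~\cite[Theorem~3.4]{JLR}. So it remains to prove the following.

\begin{lemma}\label{det2}
Let $k\ge r$, and let $G$ be an $n$-vertex graph that contains a $k$-clique and has property $\mathcal P_{2r-1}$. Then $\wsat(G,H)\le\wsat(K_k,H)+d(n-k)$.
\end{lemma}

\begin{proof}
Fix a $k$-clique $K$ and a set $R\subset K$ of $r-1$ vertices. Order the vertices so that $K$ comes first, then $N(R)\setminus K$, then all the others. As in Section~\ref{nonrandom}, we put a minimum weakly saturated graph on $K$, give $d$ edges to each $v\notin K$, and restore the edges from $v$ to its earlier neighbours $u$ once all edges between earlier vertices are present.

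If $v\in N(R)$, join it to $d$ vertices of $R$. Every earlier vertex lies in $R\cup N(R)$, so Claim~\ref{rule} with $A=R\cup\{u\}$ restores $uv$.

Now let $v\notin N(R)$. All vertices of $N(R\cup\{v\})$ precede $v$. Call an $(r-1)$-clique in this set {\it good} if all edges from $v$ to it are present. By Claim~\ref{greedy}, the set contains an $(r-1)$-clique. Join $v$ to $d$ of its vertices, and make it good by Claim~\ref{rule}.

Fix an earlier neighbour $u$ of $v$. Suppose that a good clique $A$ contains a vertex $a$ that is not a neighbour of $u$ (possibly $a=u$). The set $R\cup(A\setminus\{a\})\cup\{u,v\}$ has at most $2r-1$ vertices, so it has a common neighbour $b$. Then $(A\setminus\{a\})\cup\{b\}$ is an $(r-1)$-clique in $N(R\cup\{v\})$, and $v$ sends at least $r-2\ge d$ present edges to it. By Claim~\ref{rule}, it can be made good, and it contains one more neighbour of $u$ than $A$ does. After at most $r-1$ such exchanges, we have a good clique $A'$ consisting of neighbours of $u$. Claim~\ref{rule}, applied to $A'\cup\{u\}$, restores $uv$.
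\end{proof}

\end{document}
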